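\documentclass[10pt,a4paper,oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}

\begin{document}

\title[Hyperplanes of Matroids with No Long Line Minor]{Maximum Number of Hyperplanes of Matroids with No Long Line Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonin conjectured that projective geometries have the most hyperplanes among matroids of a given rank with no long line minor. Brown and Nelson refuted this in every rank $r\ge 4$, with matroids that have no $(\ell+2)$-point line minor and about $(c\ell)^{3r/2}$ hyperplanes. They raised the problem of finding the correct bound, which was known only to be at most $\ell^{r(r-1)}$, and singled out the case of round matroids. We determine the order of growth in the rank in that case: the number of hyperplanes is at most singly exponential in $r$. It follows that, for fixed $\ell$, round matroids satisfy Bonin's bound for flats of every rank up to a constant factor in the exponent. We also show that the examples of Brown and Nelson are far from extremal, by constructing matroids of every rank with about $(c\ell)^{2r}$ hyperplanes.
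\end{abstract}

\maketitle

\section{Introduction}

Let $\ell\ge 2$ and $r\ge 1$ be integers, and let $\cU(\ell)$ be the class of finite matroids with no minor isomorphic to the $(\ell+2)$-point line $U_{2,\ell+2}$. If $q$ is a prime power, then $\cU(q)$ contains all matroids representable over the field $\Fq$. For a matroid $M$, write $W_k(M)$ for the number of its flats of rank $k$, and $h(M)$ for the number of its hyperplanes. Recall that $M$ is \emph{round} if its ground set is not a union of two hyperplanes. This paper is about the quantities
\begin{align*}
h(\ell,r)&:=\max\{h(M): M\in\cU(\ell) \text{ has rank } r\},\\
h^{\circ}(\ell,r)&:=\max\{h(M): M\in\cU(\ell) \text{ is round and has rank } r\}.
\end{align*}

The corresponding problem for points was treated by Kung \cite{K}, who proved that a matroid of rank $r$ in $\cU(\ell)$ has at most $(\ell^r-1)/(\ell-1)$ points. Bonin (see \cite[p.~582]{O}) conjectured that, more generally,
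\begin{equation}\label{eq:bonin}
W_k(M)\le W_k(\PG(r-1,q)) \quad \text{for every } M\in\cU(q) \text{ of rank } r.
\end{equation}
Nelson \cite{N} proved \eqref{eq:bonin} when $r$ is large compared to $k$ and $q$, a range that does not include hyperplanes. For hyperplanes, \eqref{eq:bonin} turned out to be false. Counterexamples of rank $3$ were found by Blokhuis (see \cite{N}) and by Geelen and Nelson \cite{GN}. By taking parallel connections of such examples, Brown and Nelson \cite{BN} obtained counterexamples of every larger rank, together with the first of the inequalities
\begin{equation}\label{eq:known}
(2^{-7}\ell^{3})^{(r-2)/2}\le h(\ell,r)\le \ell^{\,r(r-1)} \quad \text{whenever } \ell\ge 10 \text{ and } r\ge 3.
\end{equation}
The second inequality appears in Geelen \cite{G}. Brown and Nelson left two matters open.
\begin{itemize}
\item The correct upper bound. For round matroids they conjectured that
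\begin{equation}\label{eq:BN}
h^{\circ}(\ell,r)\le \frac{\ell^r-1}{\ell-1} \quad \text{whenever $r$ is sufficiently large in terms of } \ell.
\end{equation}
As far as we know, no bound singly exponential in $r$ was available for these matroids.
\item Whether their construction can be improved asymptotically. They remarked that this seems difficult, but that matroids with more hyperplanes may well exist.
\end{itemize}

Our first main result (Theorem \ref{thm:round}) is that
\begin{equation}\label{eq:upper}
h^{\circ}(\ell,r)\le (2\ell+2)^{3\ell(r-1)} \quad \text{for all } \ell\ge 2 \text{ and } r\ge 1.
\end{equation}
Since projective geometries are round, this shows that $\log h^{\circ}(\ell,r)$ has order exactly $r$ for each fixed $\ell$, as \eqref{eq:BN} predicts. A bound of the same kind holds when all cocircuits have bounded corank (Theorem \ref{thm:nearly}). For round matroids and fixed $\ell$, we also obtain \eqref{eq:bonin} for all $k$ up to a constant factor in the exponent (Corollary \ref{cor:flats}). Our second main result (Theorem \ref{thm:lower}) answers the second question affirmatively:
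\begin{equation}\label{eq:lower}
h(\ell,r)> 2^{7-5r}\,\ell^{\,2r-3} \quad \text{for all } \ell\ge 8 \text{ and } r\ge 3.
\end{equation}
Thus the base of the exponential in \eqref{eq:known} is raised from order $\ell^{3/2}$ to order $\ell^2$. For fixed $r$, the order $\ell^{2r-3}$ is reached even by round matroids (Theorem \ref{thm:lowerround}). These results fall short of a complete determination of $h(\ell,r)$ and $h^{\circ}(\ell,r)$. The base in \eqref{eq:upper} is much larger than that in \eqref{eq:BN}, and we do not prove a singly exponential bound without a connectivity assumption.

The proof of \eqref{eq:upper} starts from the fact that the hyperplanes through a flat of corank $2$ cover the ground set, and that there are at most $\ell+1$ of them. We shrink this cover to a cover by flats that is described by a short word. The procedure is similar to the bounded search trees used for covering points by hyperplanes, as in Langerman and Morin \cite{LM}. The Loomis--Whitney inequality \cite{LW} then bounds the number of flats of corank $2$ with a given word in terms of the hyperplanes of contractions. Roundness forces the flats in the cover to have large total rank, and the resulting saving outweighs the number of words. For the lower bounds, we project a vector configuration from a point, after removing certain hyperplanes from the modular cut of that point. This extends to all ranks Blokhuis's idea of breaking up a parallel class of lines in an affine plane.

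\section{Preliminaries}

Throughout, $\ell\ge 2$ is an integer, and our terminology is that of Oxley \cite{O}. The rank function and the closure operator of a matroid $M$ are denoted by $\rho_M$ and $\cl_M$, and the subscript is dropped when $M$ is clear. If $M$ has rank $r$, then its \emph{points}, \emph{colines} and \emph{hyperplanes} are its flats of rank $1$, $r-2$ and $r-1$, respectively. For a flat $G$, the number of hyperplanes of $M$ containing $G$ is $h(M/G)$.

\subsection{Colines and Line Minors}
We shall use the following standard description of $\cU(\ell)$.

\begin{lemma}\label{lem:coline}
Let $M$ be a matroid of rank $r\ge 2$ on a set $E$.
\begin{enumerate}
\item[(i)] If $H_0,\dots,H_m$ are the hyperplanes containing a coline $F$, then $m\ge 1$, their union is $E$, and $H_i\cap H_j=F$ for $i\ne j$.
\item[(ii)] $M\in\cU(\ell)$ if and only if $M/A$ has at most $\ell+1$ points for every independent set $A$ of size $r-2$. Equivalently, every coline lies in at most $\ell+1$ hyperplanes.
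\end{enumerate}
\end{lemma}

\begin{proof}
If $A$ is a basis of $F$, then the sets $H_i\setminus F$ are the parallel classes of the rank $2$ matroid $M/A$. This gives (i). Every rank $2$ minor of $M$ is a restriction of $M/A$ for some independent set $A$ of size $r-2$ (see \cite[\S\,3.3]{O}), and (ii) follows.
\end{proof}

Next comes the theorem of Kung \cite{K} quoted in the Introduction.

\begin{theorem}\label{thm:kung}
If $M\in\cU(\ell)$ has rank $r$, then $W_1(M)\le(\ell^r-1)/(\ell-1)$.
\end{theorem}

Since a flat of rank $k$ is spanned by $k$ points, it follows that
\begin{equation}\label{eq:trivial}
W_k(M)\le \ell^{\,kr} \quad \text{for } 0\le k\le r.
\end{equation}

\subsection{Round Matroids}
Let $b\ge 0$ be an integer. Call a matroid of rank $r$ \emph{$b$-round} if each of its cocircuits has rank at least $r-b$. Cocircuits are the complements of hyperplanes, so the $0$-round matroids are precisely the round ones.

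\begin{lemma}\label{lem:contract}
Every contraction of a $b$-round matroid is $b$-round.
\end{lemma}

\begin{proof}
Let $M$ be $b$-round of rank $r$. A cocircuit $C$ of $M/X$ is also a cocircuit of $M$. Hence $\rho_{M/X}(C)=\rho_M(C\cup X)-\rho_M(X)\ge (r-\rho_M(X))-b$.
\end{proof}

\subsection{The Loomis--Whitney Inequality and Modular Cuts}
The inequality of Loomis and Whitney \cite{LW} will be needed in its discrete form.

\begin{theorem}\label{thm:LW}
Let $m\ge 1$, and let $Y$ be a finite subset of a product $Y_0\times\dots\times Y_m$. If $\pi_i$ is the projection that omits the $i$th coordinate, then
$$
|Y|^m\le\prod_{i=0}^m|\pi_i(Y)|.
$$
\end{theorem}

Two flats $F,F'$ of a matroid $B$ form a \emph{modular pair} if $\rho(F)+\rho(F')=\rho(F\cup F')+\rho(F\cap F')$. A \emph{modular cut} of $B$ is a family of flats that is closed under passing to larger flats and under intersections of modular pairs. Crapo \cite{C} showed that modular cuts correspond to single-element extensions; see also \cite[\S\,7.2]{O}. Contracting the new element gives the following statement.

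\begin{theorem}\label{thm:crapo}
Let $B$ be a matroid on $E$, and let $\cM$ be a modular cut of $B$ with $\cl_B(\emptyset)\notin\cM$. Then there is a matroid $M$ on $E$ such that, for all $X\subseteq E$,
$$
\rho_M(X)=\begin{cases}\rho_B(X)-1 & \text{if } \cl_B(X)\in\cM,\\ \rho_B(X) & \text{otherwise.}\end{cases}
$$
\end{theorem}

\section{Reduction to covers by flats}

In this section we bound $h(M)$ in terms of the numbers of hyperplanes of proper contractions of $M$. Roundness is not yet needed.

\subsection*{Context}
In this section, $M$ is a matroid of rank $r\ge 2$ on a set $E$, and a total order on $E$ is fixed.

\smallskip

Let $m\ge 1$, and let $w$ be a word in the letters $0,1,\dots,m$. We attach flats $G_0,\dots,G_m$ to $w$ as follows. Start with $G_i=\cl(\emptyset)$ for all $i$, and read $w$ from left to right. On reading the letter $i$, take the least element $e$ of $E$ outside $G_0\cup\dots\cup G_m$, and replace $G_i$ by $\cl(G_i\cup\{e\})$. Call the pair $(m,w)$ \emph{admissible} if such an element $e$ exists for each letter of $w$, and none is left after the last letter. In that case the final flats depend only on $(m,w)$, and we call them the \emph{flats of $(m,w)$}. Each letter raises the rank of exactly one flat by one. So if $w$ has length $s$, then
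\begin{equation}\label{eq:cover}
G_0\cup\dots\cup G_m=E \quad\text{and}\quad \rho(G_0)+\dots+\rho(G_m)=s.
\end{equation}
For an admissible pair $(m,w)$, let $\cF(m,w)$ be the set of colines that lie in exactly $m+1$ hyperplanes, and for which these hyperplanes can be listed as $H_0,\dots,H_m$ with $G_i\subseteq H_i$ for all $i$.

\begin{lemma}\label{lem:word}
Every coline belongs to $\cF(m,w)$ for some admissible pair $(m,w)$. Moreover, if $\cF(m,w)$ is nonempty, then the flats of $(m,w)$ satisfy $1\le\rho(G_i)\le r-1$ for all $i$.
\end{lemma}

\begin{proof}
Let $H_0,\dots,H_m$ be the hyperplanes containing a coline $F$. We build $w$ one letter at a time, keeping $G_i\subseteq H_i$ for all $i$. Suppose that the current flats do not cover $E$, and let $e$ be the least uncovered element. By Lemma \ref{lem:coline}(i), we have $e\in H_i$ for some $i$, and we append this letter $i$ to $w$. Since $H_i$ is a flat, the inclusions are preserved. As $E$ is finite, the process stops, and then $F\in\cF(m,w)$.

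For the second assertion, take any $F\in\cF(m,w)$ with a listing $H_0,\dots,H_m$ as in the definition. Then $\rho(G_i)\le\rho(H_i)=r-1$. An element of $H_i\setminus F$ is not a loop, and it lies in no $H_j$ with $j\ne i$. Hence it lies in no $G_j$ with $j\neq i$, and so it lies in $G_i$ by \eqref{eq:cover}. Thus $\rho(G_i)\ge 1$.
\end{proof}

The next lemma is the main step. Its point is that a single hyperplane through a coline determines the intersections of the coline with all but one of the flats $G_j$.

\begin{lemma}\label{lem:count}
If $(m,w)$ is admissible, with flats $G_0,\dots,G_m$, then
$$
|\cF(m,w)|^m\le\prod_{i=0}^m h(M/G_i).
$$
\end{lemma}

\begin{proof}
Let $Y$ be the set of tuples $(F\cap G_0,\dots,F\cap G_m)$ with $F\in\cF(m,w)$. Since the flats $G_j$ cover $E$, the tuple determines $F$, and so $|Y|=|\cF(m,w)|$. Let $F\in\cF(m,w)$, with hyperplanes $H_0,\dots,H_m$ as in the definition. For $j\ne i$, we have $G_j\subseteq H_j$ and $H_i\cap H_j=F$, and therefore
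$$
H_i\cap G_j=H_i\cap H_j\cap G_j=F\cap G_j.
$$
Thus the tuple of $F$, with its $i$th entry omitted, equals $(H_i\cap G_j)_{j\ne i}$. Here $H_i$ is one of the $h(M/G_i)$ hyperplanes containing $G_i$. It follows that $|\pi_i(Y)|\le h(M/G_i)$, and Theorem \ref{thm:LW} gives the result.
\end{proof}

\begin{proposition}\label{prop:step}
Assume that $M\in\cU(\ell)$. Let $c\ge 2$ and $K\ge(2\ell+2)^{c\ell}$ be real numbers such that the following hold.
\begin{enumerate}
\item[(a)] Whenever $E$ is covered by proper flats whose ranks have sum $s$, we have $s-r\ge s/c$.
\item[(b)] $h(M/G)\le K^{r-\rho(G)-1}$ for every flat $G$ with $1\le\rho(G)\le r-1$.
\end{enumerate}
Then $h(M)\le K^{r-1}$.
\end{proposition}

\begin{proof}
Suppose that $\cF(m,w)$ is nonempty, and let $s$ be the length of $w$. Then $m\le\ell$ by Lemma \ref{lem:coline}(ii). By Lemma \ref{lem:word}, both (a) and (b) apply to the flats of $(m,w)$. From Lemma \ref{lem:count}, (b) and \eqref{eq:cover}, we get
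$$
|\cF(m,w)|\le K^{\frac{(m+1)(r-1)-s}{m}}=K^{r-1}K^{-\frac{s-r+1}{m}}.
$$
By (a), we have $(s-r+1)/m\ge(s+c)/(c\ell)$. Consequently,
$$
|\cF(m,w)|\le K^{r-1}(2\ell+2)^{-s-c}.
$$
There are at most $\ell(\ell+1)^s$ pairs $(m,w)$ with $1\le m\le\ell$ and $w$ of length $s$. Every hyperplane contains a coline, and every coline lies in at most $\ell+1$ hyperplanes. Hence Lemma \ref{lem:word} gives
$$
h(M)\le(\ell+1)\sum_{s\ge 1}\ell(\ell+1)^s\,K^{r-1}(2\ell+2)^{-s-c}=\frac{\ell(\ell+1)}{(2\ell+2)^{c}}\,K^{r-1}\le K^{r-1}.
$$
This proves the proposition.
\end{proof}

\section{Completion of the proof of the upper bound}

It remains to verify condition (a) of Proposition \ref{prop:step}. This is where connectivity is used.

\begin{lemma}\label{lem:ranksum}
Let $M$ be a $b$-round matroid of rank $r>b$ on a set $E$. If $G_0,\dots,G_m$ are proper flats that cover $E$, then
$$
\rho(G_0)+\dots+\rho(G_m)\ge\tfrac32(r-b).
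$$
\end{lemma}

\begin{proof}
Write $\rho_i=\rho(G_i)$ and $s=\rho_0+\dots+\rho_m$. The complement of a nonspanning set contains a cocircuit, and so it has rank at least $r-b$. Since $E\setminus G_k$ is covered by the flats $G_i$ with $i\ne k$, we obtain
\begin{equation}\label{eq:first}
s-\rho_k\ge r-b \quad\text{for } 0\le k\le m.
\end{equation}
In particular, there is a least index $k$ with $\rho_0+\dots+\rho_k\ge r-b$. By minimality, the set $G_0\cup\dots\cup G_{k-1}$, which is empty if $k=0$, is not spanning. Its complement is covered by $G_k,\dots,G_m$, and hence $\rho_k+\dots+\rho_m\ge r-b$. These two inequalities give $s+\rho_k\ge 2(r-b)$. Adding \eqref{eq:first}, we find $2s\ge 3(r-b)$.
\end{proof}

\begin{theorem}\label{thm:round}
If $M\in\cU(\ell)$ is round and has rank $r\ge 1$, then
$$
h(M)\le(2\ell+2)^{3\ell(r-1)}.
$$
\end{theorem}

\begin{proof}
We use induction on $r$. If $r=1$, then $h(M)=1$. For $r\ge 2$, apply Proposition \ref{prop:step} with $c=3$ and $K=(2\ell+2)^{3\ell}$. Lemma \ref{lem:ranksum} gives $r\le 2s/3$, which is condition (a). Condition (b) follows from Lemma \ref{lem:contract} and the induction hypothesis.
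\end{proof}

The argument also applies when the cocircuits are only close to spanning.

\begin{theorem}\label{thm:nearly}
Let $b\ge 1$, and put $K=\max\{(2\ell+2)^{5\ell},\,\ell^{6b}\}$. If $M\in\cU(\ell)$ is $b$-round and has rank $r\ge 1$, then $h(M)\le K^{r-1}$.
\end{theorem}

\begin{proof}
Again we use induction on $r$. If $r\le 6b$, then \eqref{eq:trivial} gives $h(M)\le\ell^{r(r-1)}\le K^{r-1}$. If $r>6b$, then by Lemma \ref{lem:ranksum} every cover by proper flats has rank sum $s\ge 5r/4$, so that $s-r\ge s/5$. In view of Lemma \ref{lem:contract} and the induction hypothesis, Proposition \ref{prop:step} applies with $c=5$.
\end{proof}

\begin{corollary}\label{cor:flats}
For $0<k<r$, we have
$$
2^{k(r-k)}\le\max\{W_k(M): M\in\cU(\ell)\text{ is round and has rank } r\}\le(2\ell+2)^{6\ell k(r-k)}.
$$
\end{corollary}

\begin{proof}
The geometry $\PG(r-1,2)$ lies in $\cU(\ell)$ and has at least $2^{k(r-k)}$ flats of rank $k$. It is round, because a vector space is not a union of two proper subspaces. This proves the lower bound. If $k\le r/2$, then the upper bound follows from \eqref{eq:trivial}, since $kr\le 2k(r-k)$. Now suppose that $k>r/2$. A flat of rank $k$ is an intersection of $r-k$ hyperplanes, so $W_k(M)\le h(M)^{r-k}$. As $r-1\le 2k$, the upper bound follows from Theorem \ref{thm:round}.
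\end{proof}

\section{Matroids with many hyperplanes}

We turn to lower bounds. Both of our families of examples come from a single construction, which we describe first.

\subsection*{Context}
In this section, $q$ is a prime power and $r\ge 3$. Further, $E$ is a spanning subset of $V=\Fq^{r+1}$, the vector matroid on $E$ is denoted by $B$, and $z\in V$ is a nonzero vector. Linear spans are denoted by $\spn{\,\cdot\,}$. Finally, $\cS$ is a set of hyperplanes of $B$ such that every $H\in\cS$ satisfies
\begin{equation}\label{eq:minimal}
z\in\spn{H}, \quad\text{but}\quad z\notin\spn{F} \ \text{ for every flat } F\subsetneq H \text{ of } B.
\end{equation}

\begin{lemma}\label{lem:construct}
There is a matroid $M$ of rank $r$ on $E$ such that, for all $X\subseteq E$,
\begin{equation}\label{eq:rank}
\rho_M(X)=\begin{cases} r & \text{if } \cl_B(X)\in\cS,\\ \dim\spn{X,z}-1 & \text{otherwise.}\end{cases}
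\end{equation}
Every coline of $B$ that is contained in a member of $\cS$ is a hyperplane of $M$.
\end{lemma}

\begin{proof}
Let $\cM_0$ be the set of flats $F$ of $B$ with $z\in\spn{F}$. If $F,F'$ is a modular pair, then a comparison of dimensions gives $\spn{F\cap F'}=\spn{F}\cap\spn{F'}$. Hence $\cM_0$ is a modular cut. We claim that $\cM:=\cM_0\setminus\cS$ is one as well. By \eqref{eq:minimal}, the members of $\cS$ are minimal in $\cM_0$, so $\cM$ is closed under passing to larger flats. If the intersection of two flats is a hyperplane, then it equals one of the two. So the intersection of two members of $\cM$ is never in $\cS$, and the claim follows. Also $\cl_B(\emptyset)\notin\cM$, since $z\ne 0$. The matroid $M$ given by Theorem \ref{thm:crapo} has the rank function \eqref{eq:rank}.

Now let $T$ be a coline of $B$ contained in $H\in\cS$. Then $\dim\spn{T}=r-1$, and \eqref{eq:minimal} gives $\spn{T,z}=\spn{H}$. Thus $\rho_M(T)=r-1$. If $e\in H\setminus T$, then $\cl_B(T\cup\{e\})=H$. If $e\in E\setminus H$, then $\spn{T,e,z}=V$. In both cases $\rho_M(T\cup\{e\})=r$, and so $T$ is a hyperplane of $M$.
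\end{proof}

If $\cS$ is empty, then $M$ is the projection of $B$ from $z$, and its rank $2$ minors have at most $q+1$ points. The next lemma bounds the effect of $\cS$ on this number.

\begin{lemma}\label{lem:points}
Let $M$ be as in Lemma \ref{lem:construct}, and let $A$ be an independent set of $M$ of size $r-2$. Then $A$ is linearly independent, and
$$
W_1(M/A)\le q+1+\sum_{H\in\cS,\ H\supseteq A}\big(p_H(A)-1\big), \quad\text{where } p_H(A):=W_1\big((B|H)/A\big).
$$
\end{lemma}

\begin{proof}
A set with fewer than $r$ elements cannot span a hyperplane of $B$. So \eqref{eq:rank} shows that $\dim\spn{A,z}=r-1$, and that the nonloops of $M/A$ are the elements of $E$ outside $\spn{A,z}$. In particular, $A$ is linearly independent, and each matroid $(B|H)/A$ in the sum has rank $2$. Sort the nonloops $e$ of $M/A$ into groups according to the $r$-dimensional subspace $U=\spn{A,z,e}$ of $V$. There are at most $q+1$ groups.

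Suppose that $e$ and $f$ belong to the group of $U$ and are not parallel in $M/A$. Then $\rho_M(A\cup\{e,f\})=r$, whereas $\dim\spn{A,e,f,z}-1=r-1$. By \eqref{eq:rank}, the flat $H=\cl_B(A\cup\{e,f\})$ belongs to $\cS$. Thus $H=E\cap U$, and $e,f$ lie in distinct points of $(B|H)/A$. It follows that the group of $U$ meets at most $p_H(A)$ points of $M/A$ if $H=E\cap U$ is in $\cS$, and at most one point otherwise. Summing over the groups proves the lemma.
\end{proof}

In our first application, condition \eqref{eq:minimal} is enforced by a parity constraint. This costs only a factor $2$ for each unit of rank.

\begin{theorem}\label{thm:lower}
Let $q\ge 4$ be a power of $2$, and let $r\ge 3$. Then there is a matroid of rank $r$ in $\cU(2q)$ with at least $2^{1-r}q^{2r-3}$ hyperplanes. Consequently,
$$
h(\ell,r)>2^{7-5r}\,\ell^{\,2r-3} \quad\text{for all } \ell\ge 8.
$$
\end{theorem}

\begin{proof}
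Put $n=r-1$, write $V=\Fq^n\times\Fq\times\Fq$, and let $u_1,\dots,u_n$ be the standard basis of $\Fq^n$. Fix an additive subgroup $C$ of index $2$ in $\Fq$. Let $C_1=\Fq\setminus C$, and let $C_i=C$ for $2\le i\le n$. Each $C_i$ has $q/2\ge 2$ elements, and
\begin{equation}\label{eq:parity}
a_1+\dots+a_n\ne 0 \quad\text{whenever } a_i\in C_i \text{ for all } i.
\end{equation}
Take
$$
E=\{(u_i,a,b): 1\le i\le n,\ a\in C_i,\ b\in\Fq\} \quad\text{and}\quad z=(u_1+\dots+u_n,0,0).
$$
The span of $E$ contains $y:=(0,1,0)$ and $(0,0,1)$, and so it is $V$. We call $i$ the \emph{index} of $(u_i,a,b)$, and we write $I(X)$ for the set of indices occurring in $X\subseteq E$. Let $\cS$ consist of the $q^{n-1}$ sets
$$
H_\beta=\{(u_i,a,\beta_i): 1\le i\le n,\ a\in C_i\}, \quad\text{where } \beta\in\Fq^n \text{ and } \beta_1+\dots+\beta_n=0.
$$
The set $H_\beta$ is the zero set in $E$ of the linear form $(v,a,b)\mapsto b-\sum_i\beta_iv_i$, and this form vanishes at $z$. A subset $X$ of $H_\beta$ is of one of two kinds.
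\begin{enumerate}
\item[(i)] No index occurs twice in $X$. Then the first components show that $X$ is linearly independent and is a flat of $B$.
\item[(ii)] Some index occurs twice in $X$. Then $\spn{X}$ has a basis formed by $y$ and the vectors $(u_i,0,\beta_i)$ with $i\in I(X)$. Thus $\dim\spn{X}=|I(X)|+1$.
\end{enumerate}
By (ii), the flat $H_\beta$ has rank $n+1=r$. Hence it is a hyperplane of $B$, and $z\in\spn{H_\beta}$. Suppose that $z\in\spn{F}$ for a flat $F\subsetneq H_\beta$. Then every index occurs in $F$. As $F$ has rank at most $n$, it is of kind (i), and $z$ must be the sum of its $n$ elements. This contradicts \eqref{eq:parity}. So \eqref{eq:minimal} holds, and Lemma \ref{lem:construct} gives a matroid $M$ of rank $r$.

By (i), each subset of $H_\beta$ with exactly one element of each index is a coline of $B$, and it determines $\beta$. Therefore Lemma \ref{lem:construct} gives
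$$
h(M)\ge q^{n-1}(q/2)^n=2^{1-r}q^{2r-3}.
$$

To show that $M\in\cU(2q)$, let $A$ be an independent set of $M$ of size $n-1$. By Lemmas \ref{lem:coline} and \ref{lem:points}, it suffices to show that the sum in Lemma \ref{lem:points} is at most $q$. We may assume that $A$ lies in some $H=H_\beta$.

\medskip\noindent
{\bf Case 1.} $A$ is of kind (i).

Here $|I(A)|=n-1$. So $A$ determines $n-1$ coordinates of $\beta$, and hence $\beta$ itself. The elements of $H\setminus A$ with index in $I(A)$ are congruent to multiples of $y$ modulo $\spn{A}$, and they give one point of $(B|H)/A$. Only $q/2$ other elements remain. Thus the sum is at most $q/2$.

\medskip\noindent
{\bf Case 2.} $A$ is of kind (ii).

Since $A$ is linearly independent, $|I(A)|=n-2$. So exactly $q$ members of $\cS$ contain $A$. Let $H$ be any of them. As $y\in\spn{A}$, the elements of $H$ with index in $I(A)$ lie in $\spn{A}$, and each of the two other indices gives one point of $(B|H)/A$. Thus $p_H(A)=2$, and the sum equals $q$.

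\medskip

This proves the first assertion. For the second, let $q$ be the power of $2$ with $\ell/4<q\le\ell/2$. Then $q\ge 4$, $\cU(2q)\subseteq\cU(\ell)$, and $2^{1-r}q^{2r-3}>2^{7-5r}\ell^{2r-3}$.
\end{proof}

A second choice of $E$ gives round matroids, provided that the rank is not too large. For $r=3$ we recover the example of Blokhuis described in \cite{N}.

\begin{theorem}\label{thm:lowerround}
Let $r\ge 3$, and let $q>2(r-2)$ be a prime power. Then
$$
h^{\circ}(2q,r)\ge q^{r-2}\binom{q}{r-1}.
$$
\end{theorem}

\begin{proof}
Note that $q\ge r$. Take
$$
E=\{(1,x,\dots,x^{r-1},y): x,y\in\Fq\} \quad\text{and}\quad z=(0,\dots,0,1,0).
$$
Then $E$ spans $V$, and we identify $E$ with the set of pairs $(x,y)$. Let $\cS$ consist of the graphs $H_P=\{(x,P(x)):x\in\Fq\}$ of the $q^{r-2}$ polynomials $P$ of degree at most $r-3$. Each $H_P$ is the zero set in $E$ of a linear form that vanishes at $z$. By the Vandermonde determinant, any $r$ elements of $H_P$ are linearly independent. So $H_P$ is a hyperplane of $B$ with $z\in\spn{H_P}$, and the flats properly contained in $H_P$ are its subsets of size at most $r-1$. Such a subset stays linearly independent after projection to the first $r-1$ coordinates, and this projection sends $z$ to zero. Hence \eqref{eq:minimal} holds. Let $M$ be the matroid of Lemma \ref{lem:construct}.

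Any $r-2$ elements of $H_P$ determine $P$. So the $(r-1)$-element subsets of the sets $H_P$ are $q^{r-2}\binom{q}{r-1}$ distinct hyperplanes of $M$. For the same reason, the sum in Lemma \ref{lem:points} has at most one term, and this term is $q-r+1$. Thus $M\in\cU(2q)$.

Finally, let $X$ be a hyperplane of $M$. By \eqref{eq:rank}, some nonzero linear form vanishes on $X$ and at $z$. So the elements of $X$ satisfy an equation $\lambda y=Q(x)$, where $\lambda\in\Fq$, $\deg Q\le r-2$, and $\lambda,Q$ are not both zero. Hence $|X|\le q$ if $\lambda\ne 0$, and $|X|\le(r-2)q$ if $\lambda=0$. In either case $|X|<q^2/2$, and so $M$ is round.
\end{proof}

By Theorem \ref{thm:lowerround}, for each $r\ge 3$ there is a constant $c_r>0$ such that $h^{\circ}(\ell,r)\ge c_r\ell^{2r-3}$ for all large $\ell$. Hence the least base that can replace $(2\ell+2)^{3\ell}$ in Theorem \ref{thm:round}, for all ranks at once, is at least $\ell^{2-o(1)}$ as $\ell\to\infty$. The exponent $2r-3$ is optimal for $r=3$, since there are then at most $\ell^2+\ell+1$ points, each on at most $\ell+1$ lines. We do not know whether it is optimal in every rank, or whether $h(\ell,r)\le(C\ell)^{2r}$ for an absolute constant $C$.

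\end{document}
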